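\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Ferm}{\operatorname{Ferm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PM}{\operatorname{pm}}

\begin{document}
\title{\LARGE\textbf{The computational complexity of the entropy of determinantal processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Determinantal processes are random sets whose inclusion probabilities are the principal minors of a matrix. Lyons and Steif [Duke Math. J., 120 (2003), pp. 515--575] asked for a calculation of the entropy of a stationary determinantal process. Kulesza and Taskar asked whether the sum of the $p$-th powers of the principal minors, which gives the R\'enyi entropy of a finite process, can be computed efficiently. We determine the complexity of both quantities. On a finite ground set, computing the Shannon entropy, or the R\'enyi entropy of any fixed positive rational order, to high precision is $\#\mathrm P$-hard and takes exponential time under $\#\mathrm{ETH}$. Computing the entropy of a stationary determinantal process on $\mathbb Z$ to high precision is also $\#\mathrm P$-hard, even when its symbol is a trigonometric polynomial uniformly close to $1/2$.

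\section{Introduction}

We begin with the notions from complexity theory that are needed; see \cite{val,dell}. Write $[n]=\{1,\ldots,n\}$. The class $\mathrm{FP}$ consists of the functions computable in polynomial time, and $\#\mathrm P$ consists of the functions that count the accepting paths of a nondeterministic polynomial-time machine. To compute a real number {\em within $\eta$} means to output a rational number at distance at most $\eta$ from it. Such a task is {\em $\#\mathrm P$-hard} if every function in $\#\mathrm P$ can be computed in polynomial time with any oracle that performs the task. The {\em counting exponential time hypothesis} $\#\mathrm{ETH}$ asserts that, for some $c>0$, no deterministic algorithm counts the satisfying assignments of $3$-CNF formulas with $n$ variables in time $O(2^{cn})$.

For a square matrix $X$, let $X[S]$ be the principal submatrix indexed by $S$, and let $\|X\|$ be the operator norm. The empty matrix has determinant $1$, and logarithms are natural. A {\em kernel} is a real symmetric matrix with eigenvalues in $[0,1]$. The {\em determinantal process} with $n\times n$ kernel $K$ is the random set $Y\subseteq[n]$ with $\Pr(S\subseteq Y)=\det K[S]$ for all $S$. Put $P_K(S)=\Pr(Y=S)$. If the eigenvalues of $K$ lie in $(0,1)$ and $L=K(I-K)^{-1}$, then
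\begin{equation}\label{eq:prob}
P_K(S)=\frac{\det L[S]}{\det(I+L)}=(-1)^{n-|S|}\det(K-I_{S^{\mathrm c}}),
\end{equation}
where $I_{S^{\mathrm c}}$ is the diagonal indicator matrix of $[n]\setminus S$; see \cite{kt}. The {\em Shannon entropy} and the {\em R\'enyi entropy} of order $p>0$, $p\ne1$, are
\[
H_1(K)=-\sum_{S\subseteq[n]}P_K(S)\log P_K(S),\qquad
H_p(K)=\frac1{1-p}\log\sum_{S\subseteq[n]}P_K(S)^p.
\]
As for any distribution, $H_p(K)$ is nonincreasing in $p$. By \eqref{eq:prob},
\begin{equation}\label{eq:Z}
(1-p)H_p(K)=\log Z_p(L)-p\log\det(I+L),\qquad Z_p(L):=\sum_{S\subseteq[n]}(\det L[S])^p.
\end{equation}

Let $f:\mathbb R/2\pi\mathbb Z\to[0,1]$ be even and measurable, with Fourier coefficients $f_j$, and let $T_n(f)=[f_{i-j}]_{i,j\in[n]}$. The kernels $T_n(f)$ define the {\em stationary determinantal process} on $\mathbb Z$ with {\em symbol} $f$. Its entropy of order $p$ is
\[
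h_p(f)=\lim_{n\to\infty}\frac1nH_p(T_n(f)).
\]
For $p=1$ this is the Kolmogorov--Sinai entropy. For the symbols considered below, the limit exists for all $p>0$ by Lemma \ref{lem:pert}. A {\em rational cosine polynomial} is a function $f(\theta)=f_0+2\sum_{j=1}^mf_j\cos j\theta$ with $f_j\in\mathbb Q$. As an input, it is given by the full list $f_0,\ldots,f_m$, zeros included.

Determinantal processes occur in probability and ergodic theory \cite{lyons,ls,st}, in machine learning \cite{kt}, and in the physics of free fermions \cite{nrr}. Their marginals and conditional probabilities can be computed in polynomial time, and they can be sampled efficiently. Much less is known about their entropies. Lyons and Steif \cite{ls} proved that the stationary processes are Bernoulli shifts, so that $h_1$ classifies them up to isomorphism, and they gave methods for bounding $h_1$. M\'esz\'aros \cite{mes} proved a general limit theorem for the normalized Shannon entropy, and Fan, Liao and Qiu \cite{flq} studied the $L^q$-dimensions of stationary processes. We consider the following two problems.

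\begin{problem}(Kulesza and Taskar, \cite[Section 7.2]{kt})\label{prob1}
Can $Z_p(L)$ be computed efficiently for positive semidefinite $L$ and exponents other than $p=1$?
\end{problem}

\begin{problem}(Lyons and Steif, \cite[Question 9.1]{ls}; see also \cite[Section 13]{lyons})\label{prob2}
Calculate the entropy $h_1(f)$.
\end{problem}

Gurvits \cite{gur} and Ohsaka and Matsuoka \cite{om} obtained the following results on Problem \ref{prob1}. Their matrices are not required to be symmetric.

\begin{theorem}
For matrices $L$ with positive principal minors, computing $Z_2(L)$ exactly is $\#\mathrm P$-hard \cite{gur}, and computing $Z_p(L)$ exactly is $\mathrm{UP}$-hard and $\mathrm{Mod}_3\mathrm P$-hard for each positive even integer $p$ \cite{om}.
\end{theorem}

Gillenwater \cite{gil} proved $\#\mathrm P$-hardness of $\sum_S\det L[S]\det L'[S]$ for two positive semidefinite matrices. Sums of absolute values of minors, which correspond to $p=1/2$ and singular $L$, are $\#\mathrm P$-hard through the volume of zonotopes \cite{dgh,krr}. As for relative approximation, $Z_p$ has a randomized approximation scheme for $p\le1$ \cite{alov} and is $\mathrm{NP}$-hard to approximate for very large $p$ \cite{ohs}. We know of no earlier hardness result for the Shannon entropy, or for the entropy of a stationary determinantal process.

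Our first theorem settles Problem \ref{prob1} for all positive rational exponents, and it includes the Shannon entropy.

\begin{theorem}\label{thm1}
Fix rational numbers $p>0$ and $0<\varepsilon\le1/4$. There is a constant $C$ such that each of the following tasks is $\#\mathrm P$-hard.

$(i)$ Given a rational $n\times n$ kernel $K$ with $\|K-\frac12I\|\le\varepsilon$, compute $H_p(K)$ within $2^{-Cn}$.

$(ii)$ For $p\ne1$: given a rational symmetric $n\times n$ matrix $L$ with $\|L-I\|\le\varepsilon$, compute $Z_p(L)$ within $2^{-Cn}$.

Furthermore, under $\#\mathrm{ETH}$, neither task can be performed in time $2^{o(n)}$ times a polynomial in the input length.
\end{theorem}

Direct summation over the $2^n$ subsets shows that the last bound is tight up to the constant in the exponent. Our second theorem concerns Problem \ref{prob2}.

\begin{theorem}\label{thm2}
Let $p=1$, or let $p$ be a fixed positive rational number that is not an integer. Fix a rational $0<\varepsilon\le1/4$. The following task is $\#\mathrm P$-hard: given a rational cosine polynomial $f$ with $\|f-\frac12\|_\infty\le\varepsilon$ and a positive integer $N$ in unary, compute $h_p(f)$ within $2^{-N}$.

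Moreover, for $p=1$ this task can be performed in polynomial time with a $\#\mathrm P$ oracle. It therefore has a polynomial-time algorithm if and only if $\#\mathrm P\subseteq\mathrm{FP}$.
\end{theorem}

Thus, unless $\#\mathrm P\subseteq\mathrm{FP}$, no formula that can be evaluated to $N$ digits in polynomial time answers Problem \ref{prob2}, even for finitely dependent processes close to fair coin tossing. By contrast, Szeg\H{o}'s integral $\int\log f$, which governs the probability of a long run of occupied sites, can be evaluated in polynomial time for these symbols.

Section 2 contains the constructions and the auxiliary lemmas. Theorems \ref{thm1} and \ref{thm2} are proved in Section 3, and Section 4 lists the questions that remain.

\section{Basic preliminaries}

We first fix the notation and the matrices used in the reductions. From now on $p$ and $\varepsilon$ are fixed, and implied constants depend only on them unless stated otherwise. The letter $q$ denotes a complex variable. For a function $g$ of $q$, holomorphic in $|q-p|<1$, put
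\[
\nabla_p\,g=\begin{cases}g(p),&p\ne1,\\ g'(1),&p=1.\end{cases}
\]
By Cauchy's estimate, $|\nabla_p\,g|\le\sup_{|q-p|<1}|g(q)|$. We write $[z^a]F$ for a Taylor coefficient of $F$ at the origin, $\|X\|_1$ for the trace norm, and $J$ for the all-one matrix. We use freely that $\exp$, $\log$ and rational powers can be evaluated to $N$ digits in polynomial time.

For a complex $n\times n$ matrix $X$ with $\|X\|<1$, define $\det(I+X)^q=\exp(q\tr\log(I+X))$ by the power series of the logarithm. That series gives
\begin{equation}\label{eq:bound}
|\tr\log(I+X)|\le-n\log(1-\|X\|),\qquad |\det(I+X)^q|\le(1-\|X\|)^{-|q|n}.
\end{equation}
Define
\begin{align*}
\varphi_q(X)&=\sum_{S\subseteq[n]}(-1)^{n-|S|}\det(I+X[S])^q,\\
\Phi_q(u,X)&=\sum_{S\subseteq[n]}u^{|S|}(1-u)^{n-|S|}\det(I+X[S])^q.
\end{align*}
The {\em fermionant} of an arbitrary $n\times n$ matrix $X=[x_{ij}]$ is
\[
\Ferm_q(X)=\sum_{\pi\in S_n}\sgn(\pi)\,q^{c(\pi)}\prod_{i=1}^nx_{i\pi(i)},
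\]
where $c(\pi)$ is the number of cycles of $\pi$, fixed points included. For $\lambda>0$, put
\[
g_\lambda(x)=\frac{\lambda(1+x)}{1+\lambda(1+x)},\qquad u_q=\frac{\lambda^q}{1+\lambda^q}.
\]
If $X$ is real symmetric and $\|X\|<1$, then $g_\lambda(X)$ is the kernel that corresponds to $L=\lambda(I+X)$.

Let $G$ be a simple graph on $[\nu]$ with $\mu$ edges. Denote its adjacency matrix by $A_G$ and its number of perfect matchings by $\PM(G)$. We attach two further objects to $G$.

The first is a symmetric matrix $B_G$ of order $\nu+2\mu$. It is indexed by the vertices of $G$ and by two symbols $e^+,e^-$ for each edge $e$. Its nonzero entries are
\[
(B_G)_{e^+e^+}=1,\qquad (B_G)_{e^-e^-}=-1,\qquad (B_G)_{ve^\pm}=(B_G)_{e^\pm v}=1\quad(v\in e).
\]

The second is a graph $\Gamma_G$ on $\mathbb Z$. Put
\[
s_i=i+4\nu^2i^2+16\nu^4i^3\quad(i\in[\nu]),\qquad \Delta=\{s_i-s_j:\ i\text{ is adjacent to }j\text{ in }G\},
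\]
and join $x,y\in\mathbb Z$ when $x-y\in\Delta$.

For a positive integer $m$, an {\em $m$-block} is a finite set $\gamma\subset\mathbb Z$ with minimum $0$ in which consecutive elements differ by at most $m$. There are $m^{j-1}$ such blocks of size $j$. Cutting a finite set $T\subset\mathbb Z$ at its gaps larger than $m$ splits it into translates of $m$-blocks. Given weights $\omega(\gamma)$ on the blocks, let $\omega(T)$ be the product of the weights of these pieces, with $\omega(\varnothing)=1$.

\begin{lemma}(Valiant, \cite{val}; Curticapean, \cite{cur1})\label{lem:pm}
Computing $\PM(G)$ is $\#\mathrm P$-hard. Under $\#\mathrm{ETH}$, it cannot be done in time $2^{o(\nu)}$ for simple graphs with $\nu$ vertices and $O(\nu)$ edges.
\end{lemma}

Both statements remain true for graphs of maximum degree at most $3$. To see this, assume that $G$ has no isolated vertex. Replace each vertex of degree $d$ by a path with $2d-1$ vertices, and attach its $d$ edges to the vertices in odd positions, one to each. A perfect matching uses exactly one of these $d$ edges, and that edge determines the matching on the path. Hence $\PM$ is unchanged, and the new graph has fewer than $4\mu$ vertices.

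\begin{lemma}\label{lem:int}
Fix $d\ge1$. Let $0<r\le1$ be rational, let $M\ge1$, and let $F$ be holomorphic with $|F|\le M$ on $\{z\in\mathbb C^d:\max_i|z_i|<r\}$ and real at real points. Put $\rho=22^{-d}r$. Let $Q\ge1$ be an integer and $a\in\{0,\ldots,Q\}^d$. Given the values of $F$ on $\{0,\rho/Q,2\rho/Q,\ldots,\rho\}^d$ within $22^{-dQ}$, one can compute $[z^a]F$ in polynomial time within
\[
2M\rho^{-(a_1+\cdots+a_d)}2^{-Q}.
\]
\end{lemma}

\begin{proof}
Put $\vartheta=22^{-d}$. By Cauchy's estimate, the coefficient of $x^b$ in $F(\rho x)$ has modulus at most $M\vartheta^{b_1+\cdots+b_d}$. Let $F_0(x)$ be the sum of the terms with all $b_i\le Q$. On $[0,1]^d$,
\[
|F(\rho x)-F_0(x)|\le Md\,\vartheta^{Q+1}(1-\vartheta)^{-d}\le M\vartheta^Q.
\]
So the data give $F_0$ on $\{0,1/Q,\ldots,1\}^d$ within $2M\vartheta^Q$. The Lagrange polynomials for the nodes $j/Q$ are $\prod_{i\ne j}(Qx-i)/(j-i)$. The sum of the moduli of all their coefficients is at most
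\[
\sum_{j=0}^Q\frac{(2Q)^Q}{j!\,(Q-j)!}=\frac{(4Q)^Q}{Q!}\le11^Q.
\]
Interpolation in each variable therefore gives $[x^a]F_0$ within $2M\vartheta^Q11^{dQ}\le2M2^{-Q}$. It remains to divide by $\rho^{a_1+\cdots+a_d}$.
\end{proof}

\begin{lemma}\label{lem:pert}
Let $K,K'$ be $n\times n$ kernels within operator distance $1/4$ of $\frac12I$, and put $\tau=4\|K-K'\|_1$.

$(i)$ For real $q>0$, we have $|(1-q)(H_q(K)-H_q(K'))|\le q\tau$.

$(ii)$ If $\tau\le1$, then $|H_1(K)-H_1(K')|\le5n\tau$.

$(iii)$ If $f$ is a cosine polynomial with $\|f-\frac12\|_\infty\le1/4$, then $h_q(f)$ exists for all $q>0$.
\end{lemma}

\begin{proof}
Let $K_s=K+s(K'-K)$ for $0\le s\le1$. The matrix $\frac12I-I_{S^{\mathrm c}}$ is diagonal with entries $\pm\frac12$, so $\|(K_s-I_{S^{\mathrm c}})^{-1}\|\le4$. By \eqref{eq:prob},
\[
\Bigl|\frac{d}{ds}\log P_{K_s}(S)\Bigr|=\bigl|\tr\bigl((K_s-I_{S^{\mathrm c}})^{-1}(K'-K)\bigr)\bigr|\le\tau.
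\]
Thus $e^{-\tau}\le P_{K'}(S)/P_K(S)\le e^\tau$ for all $S$, which proves $(i)$. It also gives $H_1(K')\le e^\tau(H_1(K)+\tau)$. Since $H_1(K)\le n$, part $(ii)$ follows by symmetry.

For $q=1$, part $(iii)$ follows from subadditivity. For $q\ne1$, note that $T_{n+n'}(f)-T_n(f)\oplus T_{n'}(f)$ has trace norm bounded independently of $n$ and $n'$, and that $H_q$ is additive on direct sums. By $(i)$, the sequence $H_q(T_n(f))$ is additive up to a bounded error, and Fekete's lemma applies.
\end{proof}

Part $(ii)$ of the next lemma rests on the expansion of $\det(I+X)^q$ due to Vere-Jones \cite{vj}.

\begin{lemma}\label{lem:phi}
Let $X$ and $X'$ be square matrices of norm less than $1$, with $X$ of order $n$.

$(i)$ $\Phi_q(u,X)=\sum_{T\subseteq[n]}u^{|T|}\varphi_q(X[T])$, and $\varphi_q(X\oplus X')=\varphi_q(X)\varphi_q(X')$.

$(ii)$ As a power series in the entries of $X$, $\varphi_q(X)$ equals $\Ferm_q(X)$ plus terms of degree greater than $n$.

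$(iii)$ Let $X$ be real symmetric, $\lambda>0$, $L=\lambda(I+X)$ and $K=g_\lambda(X)$. Then $\det(I+L)=(1+\lambda)^n\det(I+u_1X)$, and for real $q>0$,
\begin{align}
(1-q)H_q(K)&=\log\Phi_q(u_q,X)+n\log(1+\lambda^q)-q\log\det(I+L),\label{eq:ren}\\
\nabla_1\Phi_q(u_1,X)&=\det(I+u_1X)\bigl(\log\det(I+L)-(\tr K)\log\lambda-H_1(K)\bigr).\label{eq:sha}
\end{align}
\end{lemma}

\begin{proof}
$(i)$ The first identity follows from $\sum_{T\supseteq S}u^{|T|}(-1)^{|T|-|S|}=u^{|S|}(1-u)^{n-|S|}$. The second holds because $\tr\log$ is additive on direct sums.

$(ii)$ Let $Y=\operatorname{diag}(y_1,\ldots,y_n)$ and consider
\[
\det(I+YX)^q=\exp\Bigl(q\sum_{j\ge1}\frac{(-1)^{j-1}}j\tr\bigl((YX)^j\bigr)\Bigr).
\]
Each term has the same degree in $y$ as in $X$. At the indicator vector of $S$, the series equals $\det(I+X[S])^q$. The alternating sum over $S$ keeps exactly the monomials that contain every $y_i$, and the only one of degree at most $n$ is $y_1\cdots y_n$. The multilinear terms of the exponent correspond to directed cycles, and a cycle of length $j$ carries the factor $(-1)^{j-1}q$. Hence the coefficient of $y_1\cdots y_n$ in the exponential is $\Ferm_q(X)$.

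$(iii)$ We have $I+L=(1+\lambda)(I+u_1X)$ and $Z_q(L)=(1+\lambda^q)^n\Phi_q(u_q,X)$, so \eqref{eq:Z} gives \eqref{eq:ren}. Differentiating $\Phi_q(u_1,X)$ at $q=1$ gives
\[
\det(I+u_1X)\sum_SP_K(S)\log\det(I+X[S]).
\]
Here $\log\det(I+X[S])=\log P_K(S)+\log\det(I+L)-|S|\log\lambda$, and the mean of $|S|$ is $\tr K$. This proves \eqref{eq:sha}.
\end{proof}

Hardness of fermionants was studied in \cite{mm,rug}. Constant-size gadgets in which the unwanted cycle covers cancel were used by Curticapean \cite{cur2} for immanants, and by Dong, Wu and Gao \cite{dwg} to project the permanent from $\Ferm_2$. The matrix $B_G$ is a construction of this kind that is symmetric and does not depend on $q$.

\begin{lemma}\label{lem:gad}
If $\nu$ is even and $q\ne0$, then
\[
\Ferm_q(B_G)=(-q^2)^{\mu-\nu/2}\bigl(2q(q-1)\bigr)^{\nu/2}\PM(G).
\]
\end{lemma}

\begin{proof}
Consider the permutations $\pi$ with nonzero weight. Suppose that, for some edge $e$, exactly one of $e^+,e^-$ is fixed. Take the first such edge and conjugate $\pi$ by the transposition $(e^+\,e^-)$. This is an involution that preserves the cycle type and reverses the sign of the weight, so these permutations cancel.

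For each remaining $\pi$ and each edge $e=\{v,w\}$, either both $e^+,e^-$ are fixed or neither is. In the first case they contribute $-q^2$. In the second case, their images are $v,w$ in some order, and so are their preimages. No vertex of $G$ is fixed, so the edges of the second kind form a perfect matching. On $\{v,w,e^+,e^-\}$ there are then four possibilities. Two are products of two transpositions and contribute $q^2$ each. The other two are $4$-cycles and contribute $-q$ each. Multiplying over the edges gives the formula.
\end{proof}

This expression vanishes to order $\nu/2$ at $q=1$, so the Shannon entropy needs a different construction. We use an expansion into paths and cycles, as in the cover polynomial of Chung and Graham \cite{cg}.

\begin{lemma}\label{lem:one}
Let $\nu$ be even. There are integers $w_{ij}$ such that
\begin{align*}
[y^iz^j]\det(A_G+yI+zJ)&=w_{ij}&&(j=0,1),\\
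[y^iz^j]\,\nabla_1\Ferm_q(A_G+yI+zJ)&=(-1)^j(j-2)!\,w_{ij}&&(j\ge2),
\end{align*}
and
\[
\sum_{i+j=\nu/2}(-1)^iw_{ij}=(-2)^{\nu/2}\PM(G).
\]
\end{lemma}

\begin{proof}
Regard each edge of $G$ as two opposite arcs, and add a loop at each vertex. A {\em cover} is a partition of the vertices into directed cycles and directed paths of this digraph. A single vertex without its loop counts as a path. Give a cycle with $\ell$ arcs the weight $(-1)^{\ell-1}q$, a path with $\ell$ arcs the weight $(-1)^\ell$, and a cover the product of these weights. Let $w_{ij}(q)$ be the total weight of the covers with $i$ loops and $j$ paths, and put $w_{ij}=w_{ij}(1)$.

Expand $\Ferm_q(A_G+yI+zJ)$ by choosing one of the three summands for each arc of a permutation. Deleting the $j$ arcs taken from $zJ$ leaves a cover with $j$ paths. Conversely, the paths can be joined according to any $\pi\in S_j$, and this contributes the extra factor $\sgn(\pi)q^{c(\pi)}$. Summing over $\pi$ gives
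\[
[y^iz^j]\Ferm_q(A_G+yI+zJ)=q(q-1)\cdots(q-j+1)\,w_{ij}(q).
\]
For $j\le1$, set $q=1$. For $j\ge2$, the falling factorial vanishes at $q=1$ and has derivative $(-1)^j(j-2)!$ there. This proves the first two identities.

In the last sum, suppose that a cover has a component with one vertex. Switch the least such vertex between a loop and a path. This preserves $i+j$ and the weight at $q=1$, and it reverses $(-1)^i$. The covers that survive have no loops and have $\nu/2$ paths, each with at least two vertices. They are the perfect matchings with an orientation of each edge, and each has weight $(-1)^{\nu/2}$.
\end{proof}

The next lemma transfers cliques to a translation-invariant graph. Embeddings by sets with distinct sums were used for circulant graphs by Codenotti, Gerace and Vigna \cite{cgv}.

\begin{lemma}\label{lem:clique}
For $k\ge3$, the number of $k$-cliques of $\Gamma_G$ with minimum $0$ is twice the number of $k$-cliques of $G$.
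\end{lemma}

\begin{proof}
Two divisions with remainder by $4\nu^2$ recover the first three power sums of $a,b,c$ from $s_a+s_b+s_c$. So this sum determines the multiset $\{a,b,c\}$. It follows that $s_a+s_b$ determines $\{a,b\}$, and that a nonzero difference $s_a-s_b$ determines $(a,b)$.

Let $\gamma$ be a $k$-clique containing $0$. Its other elements lie in $\Delta$. Take two of them, $s_a-s_b$ and $s_c-s_d$, with difference $s_i-s_j\in\Delta$. Then $\{a,d,j\}=\{b,c,i\}$ as multisets. The arcs $b\to a$, $c\to d$, $i\to j$ are not loops and have equal in-degree and out-degree at every vertex, so they form a directed triangle. Hence $a=c$ or $b=d$.

If any two of a family of ordered pairs agree in some coordinate, then they all agree in the same coordinate. Therefore $\gamma$ is a translate of $s(U)=\{s_i:i\in U\}$ or of $-s(U)$, for some $k$-set $U$. By uniqueness of differences, $\gamma$ determines $U$, and $U$ is a clique of $G$.

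Conversely, each $k$-clique $U$ of $G$ gives the cliques $s(U)$ and $-s(U)$. They are not translates of each other: if $s(U)=x-s(U)$ and $k\ge3$, then $x$ is the sum of two different unordered pairs from $s(U)$. Finally, each translation class contains exactly one set with minimum $0$.
\end{proof}

We also need a one-dimensional case of the theory of polymer systems \cite{gk}, which we prove directly.

\begin{lemma}\label{lem:renew}
Let $m\ge1$ and $\sigma=1/(8m4^m)$. Suppose that $|\omega(\gamma)|\le\sigma^{|\gamma|}$ for every $m$-block $\gamma$, and put
\[
W(z)=\sum_\gamma\omega(\gamma)z^{\max\gamma+m+1}.
\]

$(i)$ The equation $1-z=W(z)$ has exactly one solution $z_0$ with $|z|<2$, and $\psi=-\log z_0$ satisfies $|\psi|\le1$. If the weights are holomorphic in some parameters, then so is $\psi$.

$(ii)$ If the weights are real and $\Xi_n=\sum_{T\subseteq[n]}\omega(T)$ is positive for all $n$, then $\frac1n\log\Xi_n\to\psi$.
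\end{lemma}

\begin{proof}
$(i)$ A block of size $j$ has $\max\gamma+m+1\le2jm$. Hence $W$ converges, uniformly in the parameters, on a disc of radius greater than $2$. For $|z|\le2$,
\[
|W(z)|\le\sum_{j\ge1}(m\sigma4^m)^j=\frac17.
\]
By Rouch\'e's theorem, $1-z-W(z)$ has exactly one zero in $|z|\le2$, and this zero is simple. It satisfies $|1-z_0|\le1/7$, which bounds the principal logarithm. Holomorphic dependence follows from the implicit function theorem.

$(ii)$ Subsets of $[n]$ correspond bijectively to tilings of $[n+m]$ by two kinds of tiles: a single empty cell, and a block $\gamma$ followed by $m$ empty cells. The second kind has length $\max\gamma+m+1$. Therefore
\[
\Xi_n=[z^{n+m}]\frac1{1-z-W(z)}=c\,z_0^{-n}+O(2^{-n}),
\]
where $c\ne0$ comes from the residue at $z_0$. By uniqueness, $z_0$ is real, so $6/7\le z_0\le8/7$. The limit follows.
\end{proof}

The last lemma of this section gives the upper bounds.

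\begin{lemma}\label{lem:upper}
Let $N$ be given in unary. With a $\#\mathrm P$ oracle, one can compute the following within $2^{-N}$ in polynomial time:

$(i)$ $H_p(K)$, for a rational kernel with $\|K-\frac12I\|\le1/4$;

$(ii)$ $h_1(f)$, for a rational cosine polynomial with $\|f-\frac12\|_\infty\le1/4$.
\end{lemma}

\begin{proof}
$(i)$ The terms $-P_K(S)\log P_K(S)$ and $P_K(S)^p$ are nonnegative and can be computed to polynomially many digits in polynomial time. After scaling and rounding, their sums are $\#\mathrm P$ functions. Since $\sum_SP_K(S)^p\ge2^{-pn}$, taking the logarithm loses only $O(n)$ digits.

$(ii)$ Let $f$ have degree at most $m\ge1$, and let $Y$ be the stationary process. The difference $\delta_n=H_1(T_{n+1}(f))-H_1(T_n(f))$ is the conditional entropy of the event $0\in Y$ given $Y\cap[n]$, and it decreases to $h_1(f)$. Put $v=(f_1,\ldots,f_n)^\top$, $B=T_n(f)-\frac12I$ and $\Sigma=I-2I_{S^{\mathrm c}}$. By \eqref{eq:prob} and a Schur complement,
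\[
\Pr(0\in Y\mid Y\cap[n]=S)=f_0-v^\top(\tfrac12\Sigma+B)^{-1}v=f_0-2\sum_{j\ge0}v^\top(-2\Sigma B)^j\Sigma v.
\]
Parseval's identity gives $\|v\|^2\le1/32$, so the $j$-th term, with its factor $2$, has modulus at most $2^{-j-4}$. In particular, the probability lies in $[1/8,7/8]$, where the binary entropy function is $2$-Lipschitz. The $j$-th term involves only indices in $[(j+1)m]$. Thus conditioning on sites beyond $Nm$ leaves the terms with $j<N$ unchanged, and it changes the probability by at most $2^{-N-2}$. It follows that $|\delta_{Nm}-h_1(f)|\le2^{-N-1}$, and $\delta_{Nm}$ can be computed by $(i)$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Two further lemmas are needed for the stationary case. The first locates the number of cliques of a graph in a Taylor coefficient of an analytic function. The second evaluates that function from entropies.

Let $G$ be a graph on $[\nu]$, and let $3\le k\le\nu$. Let $A$ be the adjacency matrix of $\Gamma_G$, and let $A_n$ be its principal submatrix indexed by $[n]$. Put
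\[
m=s_\nu,\qquad\sigma=\frac1{8m4^m},\qquad\beta=2^{\lceil p\rceil+2},\qquad r=\frac{\sigma}{8m\beta}.
\]
Then $k\le m=O(\nu^7)$, $\Delta\subseteq[-m,m]$ and $\|A\|\le2m$. Give each $m$-block the weight
\[
\omega(\gamma)=u^{|\gamma|}\varphi_q(tA[\gamma]).
\]
For $|t|<1/(4m)$ and $|q-p|<1$, inequality \eqref{eq:bound} gives $|\varphi_q(tA[\gamma])|\le(1+2^{p+1})^{|\gamma|}\le\beta^{|\gamma|}$. By Lemma \ref{lem:phi}$(ii)$, this function vanishes to order at least $|\gamma|$ at $t=0$. Schwarz's lemma now gives $|\omega(\gamma)|\le(4m\beta|ut|)^{|\gamma|}$. Hence Lemma \ref{lem:renew} defines a holomorphic function $\psi(u,t,q)$, of modulus at most $1$, on the domain
\begin{equation}\label{eq:dom}
|t|<\frac1{4m},\qquad|ut|<2r,\qquad|q-p|<1.
\end{equation}
By Lemma \ref{lem:phi}$(i)$, we have $\Xi_n=\Phi_q(u,tA_n)$. So at the real points of \eqref{eq:dom} with $0<u<1$,
\begin{equation}\label{eq:lim}
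\psi(u,t,q)=\lim_{n\to\infty}\frac1n\log\Phi_q(u,tA_n).
\end{equation}
Define
\[
F(u,t)=(1-t)^{-p(k-1)}\,\nabla_p\,\psi(u,t,q).
\]

\begin{lemma}\label{lem:coef}
Let $p$ be as in Theorem \ref{thm2}, and let $\kappa$ be twice the number of $k$-cliques of $G$. There is a positive integer $C_0$, depending only on $p$, such that the following holds for $D=C_0k^3m$. The coefficient $[t^D]F(u,t)$ is a polynomial in $u$ of degree at most $D$, the rational number $c_D=\nabla_p\binom qD$ satisfies $1/|c_D|=O(D^{p+1})$, and
\[
\left|\frac{[u^kt^D]F}{c_D\,(k-1)^D}-\kappa\right|\le\frac14.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dom}, the coefficient $[t^j]\nabla_p\psi$ is entire in $u$ and has modulus at most $(|u|/2r)^j$ for $|u|\ge2$. It is therefore a polynomial of degree at most $j$. This proves the first assertion.

For $p=1$ and $D\ge2$, we have $c_D=(-1)^D/(D(D-1))$. If $p$ is not an integer, then $c_D=\binom pD$ is never zero and is asymptotic to $(-1)^DD^{-p-1}/\Gamma(-p)$. This proves the second assertion.

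For the third, we show that the singularity of $[u^k]F$ nearest to $t=0$ comes from the $k$-cliques alone. Let $\widetilde W$, $\widetilde z_0$ and $\widetilde\psi$ be obtained by setting to zero the weights of all blocks of size at least $k$. Fix $q$ and $|t|<r$, and let $u\to0$. Both $z_0$ and $\widetilde z_0$ are $1+O(u)$, and
\begin{align*}
\widetilde z_0-z_0&=(W-\widetilde W)(z_0)+\widetilde W(z_0)-\widetilde W(\widetilde z_0)\\
&=u^k\sum_{|\gamma|=k}\varphi_q(tA[\gamma])+O(u^{k+1})+O(u)\,(z_0-\widetilde z_0),
\end{align*}
where the implied constants may depend on $G$ and $k$. Solving for $\widetilde z_0-z_0$ and taking logarithms gives
\begin{equation}\label{eq:split}
[u^k]\psi=\sum_{|\gamma|=k}\varphi_q(tA[\gamma])+[u^k]\widetilde\psi.
\end{equation}

Let $S\subset\mathbb Z$ have at most $k$ elements, and suppose that it is not a $k$-clique. Pad $A[S]$ with zeros to order $k$. Its trace is $0$, and the trace of its square is at most $k(k-1)-2$. By the Cauchy--Schwarz inequality, each eigenvalue $x$ satisfies $x^2\le(k-1)(k(k-1)-2-x^2)$. Hence
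\[
x^2\le(k-1)^2-\frac{2(k-1)}k\le\Bigl(k-1-\frac1k\Bigr)^2.
\]
Put $R=(k-1-\frac1{2k})^{-1}$, so that $1/(k-1)<R\le6/11$. For $|t|<R$ we get $\|tA[S]\|\le1-1/(2k^2)$. By \eqref{eq:bound}, the function $\det(I+tA[S])^q$ is holomorphic on
\[
\Omega=\{(t,q):|t|<R,\ |q-p|<1\}
\]
and has modulus at most $(2k^2)^{(p+1)|S|}$ there.

Put $\beta_1=2(2k^2)^{p+1}$. Every block of size less than $k$ has $|\varphi_q(tA[\gamma])|\le\beta_1^{|\gamma|}$ on $\Omega$. By Lemma \ref{lem:renew}, $\widetilde\psi$ is holomorphic and bounded by $1$ for $|u|<\sigma/\beta_1$ and $(t,q)\in\Omega$. Thus $|[u^k]\widetilde\psi|\le(\beta_1/\sigma)^k$ on $\Omega$.

Now expand each $\varphi_q(tA[\gamma])$ in \eqref{eq:split} over the subsets $S\subseteq\gamma$. The terms in which $S$ is not a $k$-clique have total modulus at most $m^{k-1}\beta_1^k$ on $\Omega$. In the other terms, $S=\gamma$ is a $k$-clique, and $A[S]$ has eigenvalues $k-1,-1,\ldots,-1$. Every clique with minimum $0$ is an $m$-block, so by Lemma \ref{lem:clique} there are exactly $\kappa$ such terms. Therefore, for $|t|<r$,
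\[
[u^k]\psi=\kappa\,(1+(k-1)t)^q(1-t)^{q(k-1)}+E(t,q),
\]
where $E$ is holomorphic on $\Omega$ and $|E|\le2(\beta_1/\sigma)^k$.

Apply $\nabla_p$ and multiply by $(1-t)^{-p(k-1)}$, which has modulus at most $3^{pk}$ for $|t|<R$. When $p=1$, the product rule produces the additional term $\kappa(k-1)(1+(k-1)t)\log(1-t)$. It is holomorphic for $|t|<R$, with modulus at most $m^kk^2$. In all cases,
\[
[u^k]F=\kappa\,\nabla_p(1+(k-1)t)^q+E_1(t),
\]
where $E_1$ is holomorphic for $|t|<R$ and $|E_1|\le e^{C_1km}$, with $C_1$ depending only on $p$. The coefficient of $t^D$ in the first term is $\kappa c_D(k-1)^D$. Since $1/(R(k-1))\le e^{-1/(2k^2)}$, Cauchy's estimate gives
\[
\frac{|[t^D]E_1|}{|c_D|(k-1)^D}\le O(D^{p+1})\exp\Bigl(C_1km-\frac D{2k^2}\Bigr).
\]
For $D=C_0k^3m$ with $C_0$ large enough, this is at most $1/4$.
\end{proof}

\begin{lemma}\label{lem:eval}
Suppose that $\nu$ exceeds a suitable constant depending on $p$ and $\varepsilon$. Let $u\in[\frac12,\frac12+r)$ and $t\in[0,r)$ be rational, and let $N$ be given in unary. Then $F(u,t)$ can be computed within $2^{-N}$ in polynomial time, with one call to an oracle for the task in Theorem \ref{thm2}.
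\end{lemma}

\begin{proof}
It is enough to compute $\nabla_p\psi(u,t,q)$. Put $\lambda=(u/(1-u))^{1/p}$, so that $u_p=u$, and put $a(\theta)=\sum_{j\in\Delta}e^{ij\theta}$. Then $A_n=T_n(a)$ and $\|a\|_\infty\le2m$. Since $mr\to0$ as $\nu\to\infty$, we may assume that $1\le\lambda\le5/4$ and that $|g_\lambda(x)-\frac12|\le\varepsilon/2$ for $|x|\le2mr$.

Let $\alpha_j$ be the constant term of $a^j$. The entries of $A_n^j$ count walks of $\Gamma_G$ inside $[n]$, while those of $T_n(a^j)$ count walks in $\mathbb Z$. So these two matrices agree outside the first $jm$ and the last $jm$ rows. In particular $\frac1n\tr A_n^j\to\alpha_j$, and for $|x|\le1/(4m)$,
\[
\Lambda(x):=\lim_{n\to\infty}\frac1n\log\det(I+xA_n)=\sum_{j\ge1}\frac{(-1)^{j-1}}j\alpha_jx^j.
\]
As $|\alpha_j|\le(2m)^j$, both $\Lambda$ and $\Lambda'$ can be evaluated there to $N$ digits in polynomial time.

Put $K_n=g_\lambda(tA_n)$ and
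\begin{equation}\label{eq:Theta}
\Theta(q)=\psi(u_q,t,q)+\log(1+\lambda^q)-q\log(1+\lambda)-q\Lambda(u_1t).
\end{equation}
By \eqref{eq:ren} and \eqref{eq:lim}, we have $\frac1n(1-q)H_q(K_n)\to\Theta(q)$ for real $q>0$ with $|q-p|<1$.

We next replace $K_n$ by a Toeplitz kernel. Let $0<\delta\le\varepsilon/2$. Truncating the series
\[
g_\lambda(x)=1-(1-u_1)\sum_{j\ge0}(-u_1x)^j
\]
and rounding its coefficients gives $P\in\mathbb Q[x]$, of degree $O(\log(1/\delta))$, with $|P-g_\lambda|\le\delta$ on $[-\frac12,\frac12]$. Let $f=P(ta)$. This is a rational cosine polynomial of degree at most $m\deg P$ with $\|f-\frac12\|_\infty\le\varepsilon$. It can be written down in time polynomial in $m$, $\log(1/\delta)$ and the lengths of $u$ and $t$.

The matrix $T_n(f)-P(tA_n)$ has at most $2m\deg P$ nonzero rows and norm at most $1$. Also $\|P(tA_n)-K_n\|\le\delta$. Hence $\|T_n(f)-K_n\|_1\le\delta n+2m\deg P$. Letting $n\to\infty$ in Lemma \ref{lem:pert}$(i)$ gives
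\begin{equation}\label{eq:close}
|(1-q)h_q(f)-\Theta(q)|\le4q\delta\qquad(q>0,\ |q-p|<1).
\end{equation}

If $p\ne1$, take $q=p$. Then \eqref{eq:Theta} and \eqref{eq:close} give $\psi(u,t,p)$ from $h_p(f)$ with error $O(\delta)$.

Let $p=1$. For complex $q$ with $|q-1|<1$ we have $|\lambda^q-1|\le9/16$, and so $|u_q|<2$. Thus $\Theta$ is holomorphic on this disc and bounded by an absolute constant. Also $\Theta(1)=0$. Put $\eta=\sqrt\delta<1/2$. By \eqref{eq:close} and Taylor's formula,
\[
h_{1\pm\eta}(f)=\mp\frac{\Theta(1\pm\eta)}\eta+O(\eta)=-\Theta'(1)+O(\eta).
\]
Since $h_{1+\eta}(f)\le h_1(f)\le h_{1-\eta}(f)$, we obtain $h_1(f)=-\Theta'(1)+O(\eta)$. Moreover, $\Phi_1(v,X)=\det(I+vX)$, so $\psi(v,t,1)=\Lambda(vt)$ for $0<v<1$. Differentiating \eqref{eq:Theta} now yields
\begin{align*}
\nabla_1\psi(u,t,q)={}&-h_1(f)-u\log u-(1-u)\log(1-u)+\Lambda(ut)\\
&-u(1-u)\,t\,\Lambda'(ut)\log\lambda+O(\sqrt\delta).
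\end{align*}
In both cases it suffices to take $\log(1/\delta)=O(N+k)$ and to ask the oracle for $h_p(f)$ within $\delta$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
Let $G$ have maximum degree at most $3$, no isolated vertex, and an even number $\nu$ of vertices. We compute $\PM(G)$ with an oracle for task $(i)$.

Choose a rational constant $0<r_0\le1/12$ such that $|g_\lambda(x)-\frac12|\le\varepsilon/2$ whenever $|x|\le6r_0$ and $\lambda=(u/(1-u))^{1/p}$ with $\frac12\le u\le\frac12+r_0$. Define
\begin{align*}
F_G(v,x)&=\Phi_p(\tfrac12+v,\ xB_G),&n&=\nu+2\mu,&&\text{if }p\ne1,\\
F_G(v,x,y,z)&=\nabla_1\Phi_q\bigl(\tfrac12+v,\ xA_G+yI+\tfrac znJ\bigr),&n&=\nu,&&\text{if }p=1.
\end{align*}
In both cases $n\le4\nu$. We have $\|B_G\|\le6$, $\|A_G\|\le3$ and $\|J\|=n$. So on the polydisc of radius $r_0$, the matrix argument $X$ has norm at most $6r_0\le1/2$. By \eqref{eq:bound}, $F_G$ is holomorphic there and $|F_G|\le2^{O(n)}$.

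By Lemma \ref{lem:phi}$(i)$, the coefficient of $v^n$ in $\Phi_q(\frac12+v,X)$ is $\varphi_q(X)$. If $p\ne1$, Lemmas \ref{lem:phi}$(ii)$ and \ref{lem:gad} give
\[
[v^nx^n]F_G=(-p^2)^{\mu-\nu/2}\bigl(2p(p-1)\bigr)^{\nu/2}\PM(G),
\]
and the factor in front of $\PM(G)$ has modulus at least $2^{-O(n)}$. If $p=1$, Lemmas \ref{lem:phi}$(ii)$ and \ref{lem:one} give
\[
[v^nx^{n/2}y^iz^j]F_G=\frac{(-1)^j(j-2)!}{n^j}\,w_{ij}\qquad(i+j=n/2,\ j\ge2).
\]
Here $(j-2)!/n^j\ge n^{-2}e^{-n}$, because $n^j/j!\le e^n$. The integers $w_{i0}$ and $w_{i1}$ are coefficients of a determinant in two variables and can be computed in polynomial time. In both cases, then, $\PM(G)$ is obtained by rounding from at most $n$ Taylor coefficients of $F_G$ of total degree $2n$, each known within $2^{-O(n)}$.

Apply Lemma \ref{lem:int} with $d\le4$, radius $r_0$, and $Q$ a large constant multiple of $n$. It gives these coefficients from $O(n^4)$ values of $F_G$ at rational points with coordinates in $[0,r_0)$, each known within $2^{-C'n}$ for a constant $C'$.

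At such a point put $u=\frac12+v$, $\lambda=(u/(1-u))^{1/p}$ and $K=g_\lambda(X)$. Then $u_p=u$ and $\|K-\frac12I\|\le\varepsilon/2$. Equation \eqref{eq:ren} for $p\ne1$, or \eqref{eq:sha} for $p=1$, expresses the value of $F_G$ through $H_p(K)$ and quantities computable in polynomial time. An error of at most $1$ in $H_p(K)$ is magnified by a factor of at most $2^{O(n)}$. So it suffices to know $H_p(K)$ within $2^{1-Cn}$, for a large enough constant $C$. Round the entries of $K$ symmetrically to $O(n)$ binary digits. By Lemma \ref{lem:pert}, this can be done so that the resulting rational kernel is within $\varepsilon$ of $\frac12I$ and its entropy differs from $H_p(K)$ by at most $2^{-Cn}$. The oracle supplies that entropy within $2^{-Cn}$.

This is a polynomial-time reduction whose queries have order at most $4\nu$. Both assertions about task $(i)$ now follow from Lemma \ref{lem:pm} and the paragraph after it.

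For task $(ii)$, use task $(i)$ with $\varepsilon/8$ in place of $\varepsilon$. The rational matrix $L=K(I-K)^{-1}$ then satisfies $\|L-I\|\le\varepsilon$. Since $Z_p(L)\ge1$, equation \eqref{eq:Z} turns a small error $\eta$ in $Z_p(L)$ into an error $O(\eta)$ in $H_p(K)$. Enlarging $C$ finishes the proof.\qed

\medskip
\noindent\textbf{Remark.}
We have $H_p(K\oplus\frac12I_{n'})=H_p(K)+n'\log2$. By padding, task $(i)$ therefore stays $\#\mathrm P$-hard with error $2^{-n^\delta}$, for any fixed $\delta>0$. On the other hand, $0\le-\log P_K(S)\le n\log4$ for these kernels, so sampling estimates $H_1(K)$ within $\eta$ in randomized time polynomial in the input length and $1/\eta$. Under $\#\mathrm{ETH}$, Theorem \ref{thm1} excludes a deterministic algorithm whose running time is a polynomial times $(1/\eta)^{o(1)}$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}.}
The perfect matchings of a graph with $2k$ vertices are the $k$-cliques of the graph whose vertices are its edges, two being adjacent when they are disjoint. By Lemma \ref{lem:pm}, it is thus $\#\mathrm P$-hard to count the $k$-cliques of a graph $G$ on $[\nu]$, where $3\le k\le\nu$ is part of the input. By adding isolated vertices, we may assume that $\nu$ is as large as Lemma \ref{lem:eval} requires.

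Let $m$, $r$ and $F$ be as above, and let $D$ and $c_D$ be as in Lemma \ref{lem:coef}. Put $b_i=[v^it^D]F(\frac12+v,t)$. Since $[t^D]F$ is a polynomial in $u$ of degree at most $D$,
\[
[u^kt^D]F=\sum_{i=k}^D\binom ik\Bigl(-\frac12\Bigr)^{i-k}b_i.
\]
If each $b_i$ is known within $2^{-D-4}|c_D|$, then $[u^kt^D]F$ is known within $|c_D|/8$. By Lemma \ref{lem:coef}, dividing by $c_D(k-1)^D$ and rounding then gives twice the number of $k$-cliques of $G$.

The function $F(\frac12+v,t)$ is holomorphic and bounded by $2^{pk}$ for $|v|,|t|<r$, and $\log(1/r)=O(m)$. So Lemma \ref{lem:int}, with $d=2$ and $Q=O(Dm)$, gives the $b_i$ to the required accuracy. It uses $(Q+1)^2$ values of $F$ at rational points of $[\frac12,\frac12+r)\times[0,r)$, each within $22^{-2Q}$. Lemma \ref{lem:eval} provides these values. As $m$, $D$ and $Q$ are polynomial in $\nu$, the reduction runs in polynomial time, and the task is $\#\mathrm P$-hard.

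The upper bound for $p=1$ is Lemma \ref{lem:upper}$(ii)$.\qed

\section{Conclusion}

Under polynomial-time Turing reductions, high-precision evaluation of the Shannon entropy of a determinantal process is equivalent to $\#\mathrm P$, both for finite kernels near $\frac12I$ and for polynomial symbols near $\frac12$. Among positive rational exponents, $p=1$ is the only one for which $Z_p$ is tractable, unless $\#\mathrm P\subseteq\mathrm{FP}$. Two questions are not decided here. Theorem \ref{thm2} does not cover the stationary R\'enyi entropies of integer order $p\ge2$, because $c_D$ vanishes for those orders. It also leaves open whether $h_1(f)$ has a closed form for particular symbols, such as the indicator function of an arc.

\end{document}
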